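# Timelike Splitting Functions Resummed through the Fifth Logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the five highest towers of small-$x$ logarithms (N⁴LL accuracy) in the quark-singlet and gluon matrix of $\overline{\rm MS}$ timelike splitting functions, for general colour factors. Closed forms of the complete matrix were available for three towers. We first solve the constraints that the known form of the unfactorized cross sections imposes on the matrix. Together with the three-loop splitting functions and space–time reciprocity, this leaves four constants. Two of them follow from soft factorization. The other two enter only the fifth tower of one matrix element, and follow if a colour correlator is assumed to renormalize multiplicatively at this accuracy. The identities that fix these constants agree with the three-loop results wherever they overlap.

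## I. Introduction

At a hard scale $Q\gg\Lambda_{\rm QCD}$, the spectrum of a hadron in its energy fraction $x$ is a convolution of coefficient functions with fragmentation functions (FFs). For the moments $\int_0^1dx\,x^\omega$, the quark-singlet and gluon FFs obey the DGLAP equation

$$
\frac{d}{d\ln\mu^2}\begin{pmatrix}D_\Sigma\\ D_g\end{pmatrix}=P\begin{pmatrix}D_\Sigma\\ D_g\end{pmatrix},\qquad P=\begin{pmatrix}P_{\Sigma\Sigma}&P_{\Sigma g}\\ P_{g\Sigma}&P_{gg}\end{pmatrix}.\tag{1}
$$

The fixed-order (FO) expansion of $P$ breaks down for $\omega^2\lesssim\alpha_s$, where soft-gluon logarithms (SGLs) become large. The terms $\alpha_s^n\omega^{k+1-2n}$ form the N$^k$LL tower. The double logarithms (DLs) have $k=0$ and the single logarithms (SLs) have $k=1$. The three-loop (NNLO) matrix has poles $\omega^{-5},\dots,\omega^{-1}$, so N⁴LL accuracy is needed to resum all of them.

The DLs were summed in Ref. [1]. Albino, Bolzoni, Kniehl and Kotikov [2] obtained three of the four degrees of freedom of the $\overline{\rm MS}$ matrix at SL accuracy. Vogt [3] generated the NNLL terms order by order, and Kom, Vogt and Yeats [4] inferred closed forms from these series. Reference [4] also contains the N³LL terms of $P_{\Sigma\Sigma}$ and $P_{g\Sigma}$. For $C_F=0$, it gives $P_{gg}$ at N³LL and, up to one spacelike coefficient, at N⁴LL; see also Ref. [5]. A recent review [6] quotes NNLL as the available accuracy of the evolution.

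In another approach, the SGLs arise from the mixing of DGLAP and BFKL light-ray detectors [7]. Wang [8] computed this mixing at two loops, obtained N³LL evolution in a scheme adapted to $\omega=0$, and recovered the FO poles of $P$ by an order-by-order conversion. The growth rate of multiplicities, which concerns the point $\omega=0$, is now known at N⁴LL [9].

Here we obtain the $\overline{\rm MS}$ matrix as a function of $\omega$ through N⁴LL. To our knowledge, the closed N³LL forms of $P_{\Sigma g}$ and $P_{gg}$ and the N⁴LL terms of all four elements are new for general colour factors. Through N³LL we list every constant. At N⁴LL the constants are given by algebraic formulae in the published NNLO splitting functions.

Section II fixes the notation, and section III states our physical input. In section IV we derive the general form of the resummed matrix, which we match to FO results in section V. The remaining constants are determined and tested in section VI. Section VII concludes.

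## II. Factorized cross sections

We normalize $D_\Sigma$ as the average FF of a quark or antiquark. Then $P_{\Sigma\Sigma}$, $P_{\Sigma g}$ and $P_{g\Sigma}$ are $P^T_{qq}$, $P^T_{gq}$ and $P^T_{qg}$ of Refs. [3,4]. We write $P=\sum_{n\ge0}a^{n+1}P^{(n)}$ and use

$$
a=\frac{C_A\alpha_s}{\pi},\quad c=\frac{C_F}{C_A},\quad f=\frac{n_f}{C_A},\quad \eta=cf,\quad h=f-2\eta .\tag{2}
$$

Let $F_{\alpha i}$ be the moment of the unfactorized, angle-integrated spectrum of partons $i=\Sigma,g$ in $4-2\epsilon$ dimensions. The source is $\gamma^*\to q\bar q$ for $\alpha=\Sigma$ and a scalar $\phi\to gg$ for $\alpha=g$. Mass factorization reads

$$
F=CZ,\qquad \mathcal DZ=PZ,\qquad \mathcal D=-(\epsilon+b)\,a\,\partial_a .\tag{3}
$$

Here $C$ has no poles in $\epsilon$, and $F=C=Z=1$ at $a=0$. The coupling runs with $b=b_0a+b_1a^2+\dots$, where $b_0=(11-2f)/12$ and $b_1=(17-5f-3\eta)/24$.

We describe $P$ by its eigenvalues $\lambda_\pm$ and two mixing functions $R$ and $\ell$:

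$$
P=\begin{pmatrix}\lambda_-+R\Delta\ell& R\Delta(1-R\ell)\\ \Delta\ell&\lambda_+-R\Delta\ell\end{pmatrix},\qquad \Delta=\lambda_+-\lambda_- .\tag{4}
$$

Conversely, taking the root $R=c+\dots$,

$$
\begin{gathered}
R(P_{gg}-P_{\Sigma\Sigma})+R^2P_{g\Sigma}=P_{\Sigma g},\\
\lambda_+=P_{gg}+RP_{g\Sigma},\qquad \lambda_-=P_{\Sigma\Sigma}-RP_{g\Sigma},\qquad \ell=P_{g\Sigma}/\Delta .
\end{gathered}\tag{5}
$$

## III. Soft-gluon logarithms

All series are formal and are expanded first in $a$, then in $\epsilon$, then in $\omega$. We give $a^n\epsilon^i\omega^j$ the *weight* $2n+i+j$ and write $O_k$ for terms of weight at least $k$. The N$^k$LL tower of $P$ has weight $k+1$. At DL accuracy, $R=c$, $\ell=\lambda_-=0$ and $\lambda_+=\gamma$, where

$$
\gamma=\tfrac14\left(\sqrt{\omega^2+8a}-\omega\right),\qquad a=\gamma(\omega+2\gamma),\qquad w\equiv\omega+4\gamma=\partial a/\partial\gamma .\tag{6}
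$$

We call a series *finite* if it has no negative powers of $\epsilon$, and *regular* if it also has none of $\omega$. It is of *soft type* if its $a^n$ coefficient has the form

$$
\frac{N_n(\epsilon,\omega)}{\epsilon^n\,\Pi_n},\qquad \Pi_n=\prod_{l=1}^n(\omega-2l\epsilon),\qquad N_n\ \text{regular}.\tag{7}
$$

We take the following properties of QCD as input.

**(A)** The elements of $F$ are of soft type, and $F_{\alpha\Sigma}$ has no pole at $\omega=2\epsilon$. This is the decomposition into powers $x^{-1-2l\epsilon}$ in Eqs. (2.13)–(2.18) of Ref. [3], on which the NNLL results rest.

**(B)** The large eigenvalue $\chi(a,\omega)$ of the spacelike matrix determines $\lambda_+$ through

$$
\lambda_+=\chi(a,\omega+2\lambda_+).\tag{8}
$$

This reciprocity relation [10] has been verified for the singlet eigenvalues through three loops [11]. It was used for $C_F=0$ in Ref. [4].

**(C)** The residue of $F$ at $\omega=2l\epsilon$ is given by soft factorization, with $l$ loops of eikonal emission from the hard partons.

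A fourth property, (D), is stated in section VI. It is needed only for the N⁴LL term of $P_{\Sigma g}$.

## IV. General form of the resummed matrix

We construct a family of matrices $P^*$ and then compare it with $P$, using only (A). The construction extends the second-order differential equation found for the DLs in Ref. [12]. Extracting $\overline{\rm MS}$ anomalous dimensions from $\epsilon$-dependent solutions is familiar from the spacelike case [13].

Choose regular series $\lambda_-$, $t$ and $d$ in $(a,\omega)$ that vanish at $a=0$, with $d=a(1+O_1)$. Choose also regular series $r=\sum_i r_i(\omega)\epsilon^i$ and $s=\sum_i s_i(\omega)\epsilon^i$, with $r=c+O_1$ and $s$ divisible by $\omega-2\epsilon$. Define $\lambda_+=O(a)$ and $\sigma$ by

$$
2\lambda_+^2+(\omega+t)\lambda_+=d,\qquad \sigma=\int_0^a\frac{da}{a}\,\Delta .\tag{9}
$$

The quadratic is of the kind that describes intersecting trajectories [7].

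With a prime denoting $d/d\sigma$, we look for finite $u,v$ and $\epsilon$-independent $R,\ell$ such that

$$
\begin{aligned}
u-(\epsilon+b)u'&=R-\ell(u-R)^2, & u|_{a=0}&=r,\\
v+(\epsilon+b)v'&=\ell-2\ell v(u-R), & v|_{a=0}&=s .
\end{aligned}\tag{10}
$$

At weight zero, $u=R=c$ and $v=\ell=0$. At each higher weight, the equations equate $u-\epsilon u'-R$ and $v+\epsilon v'-\ell$ to polynomials in $\epsilon$ that are known from lower weights. Working down from the highest power of $\epsilon$, each coefficient of $u$ and $v$ follows by one integration. The $\epsilon^0$ equations then define $R$ and $\ell$, so a solution exists. Without the nonlinear terms, this recursion gives

$$
R=\sum_i r_i\,T_-^i1,\qquad \ell=\sum_i s_i\,(-T_+)^i1,\qquad T_\pm X=\int_0^\sigma X\,d\sigma\pm bX .\tag{11}
$$

We define $P^*$ by inserting the full solution into Eq. (4), and $Z^*$ by Eq. (3).

Let $U_+=(u,1)^T$ and $U_-=(1-uv,-v)^T$, with values $e_\pm$ at $a=0$. Since $\mathcal DX=-(\epsilon+b)\Delta X'$, Eq. (10) is equivalent to

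$$
(P^*-\mathcal D)U_\pm=[\lambda_\pm\pm\Delta\ell(u-R)]\,U_\pm .
$$

Moreover, $u-R$ is $\epsilon+b$ times a finite series. Hence $\Delta\ell(u-R)$ is $\mathcal D$ of a finite series, and a finite rescaling of $U_\pm$ removes it. If $\mathcal DE_\pm=\lambda_\pm E_\pm$ with $E_\pm|_{a=0}=1$, it follows that $Z^*e_\pm/E_\pm$ is finite.

Next, let $B=1+O(a)$ solve

$$
[2\mathcal D^2+(\omega+t)\mathcal D-d]\,B=0 .\tag{12}
$$

At order $a^n$ one divides by $-n\epsilon(\omega-2n\epsilon)$. Thus $B$ is of soft type, with $N_n(0,0)=(-1)^n/n!$.

The series $K=\mathcal DB/B$ obeys $2K^2+2\mathcal DK+(\omega+t)K=d$. Here one divides only by $\omega-2n\epsilon$, so $K$ is finite. Subtracting Eq. (9) gives

$$
(K-\lambda_+)(2K+2\lambda_++\omega+t)=2(\epsilon+b)\,a\,\partial_aK .
$$

Therefore $B/E_+$ is finite, and so is $Z^*e_+/B$.

Now suppose that $P-P^*=O_{k+1}$, and let $\Theta\,a^n\omega^{k+1-2n}$ be the term of lowest order in $a$ at weight $k+1$. We claim that the constant matrix $\Theta$ obeys

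$$
\Theta\,(1,0)^T=0\quad\text{if } n>k,\qquad \Theta\,(c,1)^T=0\quad\text{if } n>k+1 .\tag{13}
$$

To see this, write $Z=Z^*W$, so that $\mathcal DW=Z^{*-1}(P-P^*)Z^*W$. Then $W=1+O_k$, and

$$
\psi_-=Fe_-/E_-,\qquad \psi_+=Fe_+/B
$$

are finite below weight $k$. At weight $k$ they are finite below order $a^n$, and at that order their pole parts are

$$
-\frac{a^n\omega^{k+1-2n}}{n\epsilon}\,\Theta\,e_\pm\big|_{\epsilon=\omega=0}.\tag{14}
$$

The series $\psi_-$ is of soft type, because $E_-$ has no poles in $\omega$. It has no pole at $\omega=2\epsilon$, by (A) and the choice of $s$. At any weight, the leading $\epsilon$ pole of its $a^n$ coefficient is therefore at most as singular as $\omega^{1-n}$. Comparison with Eq. (14) gives the first part of Eq. (13).

For $\psi_+$, define $B_j=\mathcal D(\mathcal D+\epsilon)\cdots(\mathcal D+(j-1)\epsilon)B$, with $B_0=B$. The ratio $B_j/B$ is finite, is $O_j$, and starts with $a^j(1+O_1)/\Pi_j$. Solving order by order in $a$, any series $\varphi$ of soft type can thus be written uniquely as

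$$
\varphi=\sum_{j\ge0}x_j(\epsilon,\omega)B_j,\qquad \epsilon^jx_j\ \text{regular}.\tag{15}
$$

Only the $\epsilon$ poles of the $x_j$ can make $\varphi/B$ non-finite. Order them first by the weight of $x_jB_j$ and then by $j$. The first one gives a term $a^jx_j/\Pi_j$, whose leading $\epsilon$ pole is at most as singular as $\omega^{-j}$. For $\varphi=Fe_+$, comparison with Eq. (14) gives the second part of Eq. (13). The same argument shows that *if $\varphi/B$ is finite below weight $k$, then $\varphi=XB+O_k$, where $X$ is a polynomial in $\mathcal D$, $\epsilon$ and $\omega$.*

We can now adjust $P^*$ by induction on $k$. For $k=0$, Eq. (13) and the one-loop matrix give the DLs. For $k\ge1$, the differences $\delta$ between $P$ and $P^*$ obey, at leading weight,

$$
\delta P\begin{pmatrix}1\\0\end{pmatrix}=\begin{pmatrix}\delta\lambda_-+c\gamma\,\delta\ell\\ \gamma\,\delta\ell\end{pmatrix},\qquad
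\delta P\begin{pmatrix}c\\1\end{pmatrix}=\begin{pmatrix}c\,\delta\lambda_++\gamma\,\delta R\\ \delta\lambda_+\end{pmatrix}.\tag{16}
$$

Three sets of changes are available, and they do not interfere at this weight.

1. By Eq. (6), any polynomial in $\gamma,\omega$ is a combination of $1$ and $\gamma$ with coefficients polynomial in $a,\omega$. Changing $t$ and $d$ can therefore shift $\lambda_+$ by $a\gamma^j\omega^{k-j}/w$, for $0\le j\le k$.
2. Adding $\epsilon^j\omega^{k-j}$ to $r$ shifts $R$ by $\omega^{k-j}\sigma^j/j!$, for $0\le j\le k$.
3. Adding $(\omega-2\epsilon)\epsilon^j\omega^{k-1-j}$ to $s$ shifts $\ell$ by a series that starts at order $a^j$, for $0\le j\le k-1$.

Each set is triangular in the loop order. At weight $k+1$, we can thus cancel $\delta P\,(c,1)^T$ through $k+1$ loops and $\delta P_{g\Sigma}$ through $k$ loops. If $\delta\lambda_-$ has no pole through $k$ loops, we can cancel it as well. Equation (13) then forces $\Theta=0$.

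We conclude that *$P=P^*$ through N$^k$LL at all orders, provided that the first $k$ loops of the small eigenvalue of $P$ have no poles at this accuracy.* In the three-detector description, the absence of such poles was shown in Ref. [9]. We will establish it independently for $k\le4$.

## V. Subleading logarithms in the splitting functions

With $\kappa=13-12\zeta_2+8\zeta_3$, the FO results [14–16], expanded through N³LL, are

$$
\begin{aligned}
P^{(0)}_{\Sigma\Sigma}&=c\left[(\tfrac58-\zeta_2)\omega+(\zeta_3-\tfrac9{16})\omega^2\right],\\
P^{(0)}_{g\Sigma}&=f\left[\tfrac13-\tfrac{13}{36}\omega+\tfrac{89}{216}\omega^2\right],\\
P^{(0)}_{\Sigma g}&=c\left[\tfrac1\omega-\tfrac34+\tfrac78\omega-\tfrac{15}{16}\omega^2\right],\\
P^{(0)}_{gg}&=\tfrac1\omega-\tfrac{11+2f}{12}+(\tfrac{67}{36}-\zeta_2)\omega+(\zeta_3-\tfrac{413}{216})\omega^2,
\end{aligned}\tag{17}
$$

$$
\begin{aligned}
P^{(1)}_{\Sigma\Sigma}&=-\tfrac{5\eta}{9\omega}+\tfrac{317}{216}\eta+\tfrac1{16}c(2c-1)\kappa,\\
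P^{(1)}_{g\Sigma}&=f\left[-\tfrac5{9\omega}+\tfrac{199}{108}-\tfrac{\zeta_2}3+\tfrac c4\right],\\
P^{(1)}_{\Sigma g}&=c\left[-\tfrac2{\omega^3}+\tfrac3{2\omega^2}+\tfrac{17}{36\omega}-\tfrac{563}{216}-\tfrac34\zeta_2+\tfrac92\zeta_3+c(\tfrac{27}{16}+\tfrac32\zeta_2-5\zeta_3)\right],\\
P^{(1)}_{gg}&=-\tfrac2{\omega^3}+\tfrac{11+2h}{6\omega^2}-\tfrac{23h}{36\omega}+\tfrac{10}{27}+(\tfrac{19}{108}+\tfrac{\zeta_2}3)f-\tfrac{11}6\eta,
\end{aligned}\tag{18}
$$

$$
\begin{aligned}
P^{(2)}_{\Sigma\Sigma}={}&\eta\left[\tfrac2{3\omega^4}-\tfrac1{9\omega^3}-\tfrac{155+72\zeta_2}{216\omega^2}\right],\\
P^{(2)}_{g\Sigma}={}&f\left[\tfrac2{3\omega^4}-\tfrac{2+h}{9\omega^3}-\tfrac{135+72\zeta_2-32h}{216\omega^2}\right],\\
P^{(2)}_{\Sigma g}={}&c\Big\{\tfrac8{\omega^5}-\tfrac{29+2f-2\eta}{3\omega^4}+\tfrac{245-72\zeta_2+(45-72\zeta_2)c+41f-24\eta}{36\omega^3}-\tfrac1{\omega^2}\Big[\tfrac{1673}{216}-\tfrac{47}{12}\zeta_2+\tfrac{13}2\zeta_3\\
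&+(\tfrac{61}{16}+3\zeta_2-13\zeta_3)c+\tfrac\kappa4c^2+(\tfrac{289}{432}-\tfrac{\zeta_2}6)f+\tfrac{25}{72}\eta\Big]\Big\},\\
P^{(2)}_{gg}={}&\tfrac8{\omega^5}-\tfrac{33+6f-10\eta}{3\omega^4}+\tfrac{389-144\zeta_2+136f-232\eta+4fh}{36\omega^3}-\tfrac1{216\omega^2}\big[4076-990\zeta_2-972\zeta_3\\
&+(739-36\zeta_2)f-(1819-144\zeta_2)\eta+108c\eta+46fh\big].
\end{aligned}\tag{19}
$$

We begin with the eigenvalues. Define

$$
Y=(1-c)(\tfrac58-\zeta_2)-\tfrac{\eta(11-2h)}{36},\qquad H=\tfrac{\eta(61+2h^2-72Y)}{216}.
$$

In Eq. (5), all the above poles cancel in the small eigenvalue:

$$
\begin{aligned}
\lambda_-={}&a\left\{-\tfrac\eta3+(\tfrac58-\zeta_2-Y)\omega+\left[c(\zeta_3-\tfrac9{16})-H\right]\omega^2\right\}\\
&+a^2\left\{\tfrac1{16}c(2c-1)\kappa+\eta\left[-\tfrac{43}{216}+\tfrac{\zeta_2}3-\tfrac c4-\tfrac{13}{108}h+\tfrac23Y\right]\right\}+O_5 .
\end{aligned}\tag{20}
$$

Section IV therefore applies through N³LL. We show in section VI that it also applies at N⁴LL, and we write the following formulae to that accuracy. In particular, $\lambda_-$ is then still given by its one- and two-loop terms.

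For $\chi=\sum_na^{n+1}\chi_n$, Eq. (8) gives

$$
\lambda_+^{(0)}=\chi_0,\qquad \lambda_+^{(1)}=\chi_1+\partial_\omega\chi_0^2,\qquad \lambda_+^{(2)}=\chi_2+2\partial_\omega(\chi_0\chi_1)+\tfrac23\partial^2_\omega\chi_0^3 .\tag{21}
$$

These relations fix $\chi_0,\chi_1,\chi_2$ for all $\omega$. The required poles of $\chi_3$ and $\chi_4$ are known in the $\overline{\rm MS}$ scheme from the BFKL equation [13,17]. We have

$$
\begin{gathered}
\chi_0=\tfrac1\omega+l_1+l_2\omega+l_3\omega^2+\dots,\qquad \chi_1=\tfrac{n_0}\omega+n_1+\dots,\qquad \chi_2=\tfrac{n_2}{\omega^2}+\dots,\\
\chi_3=\tfrac{2\zeta_3}{\omega^4}+\tfrac{n_3}{\omega^3}+\dots,\qquad \chi_4=O(\omega^{-4}),
\end{gathered}
$$

with

$$
\begin{aligned}
l_1&=-\tfrac{11+2h}{12},\qquad l_2=\tfrac{67}{36}-\zeta_2-\tfrac{\eta(11-2h)}{36},\qquad l_3=\zeta_3-\tfrac{413}{216}+H,\\
n_0&=-\tfrac{23h+20\eta}{36},\\
n_1&=\tfrac{1643}{216}-\tfrac{11}6\zeta_2-2\zeta_3+\tfrac{43}{54}h+\eta\left[-\tfrac{203}{216}+\tfrac{\zeta_2}3+\tfrac c4+\tfrac{13}{108}h\right],\\
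n_2&=-\tfrac{395}{108}+\tfrac{11}{12}\zeta_2+\tfrac{\zeta_3}2+h(\tfrac{\zeta_2}6-\tfrac{71}{108}),\\
n_3&=-\tfrac{1205}{162}+\tfrac{67}{36}\zeta_2+\tfrac14\zeta_2^2-\tfrac{11}2\zeta_3+h(\tfrac{13}{36}\zeta_2-\tfrac{233}{162}-\tfrac{\zeta_3}3)+\tfrac23\eta\zeta_3 .
\end{aligned}\tag{22}
$$

Equation (8) can be written as $\lambda_+(\omega+2\lambda_+)=a+\Phi(\lambda_+)$, where $\Phi(\lambda)=(\omega+2\lambda)\chi(a,\omega+2\lambda)-a$. Lagrange inversion gives

$$
\lambda_+=\gamma+\sum_{j=1}^4\frac1{j!}\left(\frac1w\frac{\partial}{\partial\gamma}\right)^{j-1}\frac{\Phi(\gamma)^j}{w}+O_6 ,\tag{23}
$$

where the derivatives are taken at fixed $a$ and $\omega$.

We turn to the mixing functions. Since $da=w\,d\gamma$, both $\sigma$ and $\tau=\int_0^\sigma b\,d\sigma$ are integrals of rational functions of $\gamma$:

$$
\begin{aligned}
\sigma={}&2\gamma-\tfrac\omega2\ln\left(1+\tfrac{2\gamma}\omega\right)+l_1\gamma(\omega+\gamma)+\tfrac\eta3a+l_2\gamma\left(\omega^2+2\omega\gamma+\tfrac43\gamma^2\right)\\
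&+n_0\gamma^2\left(\tfrac\omega2+\tfrac23\gamma\right)+\frac{4l_1^2\gamma^3(\omega+\gamma)}{3w}-(\tfrac58-\zeta_2-Y)a\omega+\int_0^\gamma\frac{w\Delta_4}{a}\,d\gamma+O_5,\\
\tau={}&b_0\left[\gamma^2\left(\tfrac\omega2+\tfrac43\gamma\right)+l_1\gamma^2\left(\tfrac{\omega^2}2+\tfrac43\omega\gamma+\gamma^2\right)+\tfrac\eta6a^2\right]+O_5 .
\end{aligned}\tag{24}
$$

Here $\Delta_4$ is the weight-four part of $\Delta$. Its integral is rational and is needed only at N⁴LL.

Write

$$
r=c\sum_{i,j} r_{ij}\epsilon^i\omega^j,\qquad s=f(\omega-2\epsilon)\sum_{i,j} m_{ij}\epsilon^i\omega^j .
$$

Matching at SL accuracy gives $r_{10}=0$ and $m_{00}=1/3$. At leading weight, therefore,

$$
u-R=c\,r_{11}\epsilon\omega,\qquad \ell=\tfrac f3(\omega+2\sigma),\qquad v=\ell-\tfrac23f\epsilon .
$$

The nonlinear term in the first line of Eq. (10) is $O_5$. That in the second line has weight four, and two integrations give its contribution $\ell_{\rm nl}$ to $\ell$. Hence

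$$
\begin{aligned}
R&=\sum_{i=0}^4r_i\,T_-^i1+O_5,\qquad \ell=\sum_{i=0}^4s_i\,(-T_+)^i1+\ell_{\rm nl}+O_5,\\
\ell_{\rm nl}&=-\tfrac29f\eta\,r_{11}\,\omega\sigma(\omega+\sigma)(\omega+2\sigma),
\end{aligned}\tag{25}
$$

where, up to $O_5$,

$$
\begin{aligned}
T_\pm1&=\sigma\pm b,& T_\pm^21&=\tfrac12\sigma^2\pm(b\sigma+\tau)+b^2,\\
T_\pm^31&=\tfrac16\sigma^3\pm(\sigma\tau+\tfrac12b\sigma^2),& T_\pm^41&=\tfrac1{24}\sigma^4 .
\end{aligned}
$$

Let $R^{(n)}$ and $\tilde\ell^{(n)}$ be the $a^n$ coefficients of $R$ and $\ell-\ell_{\rm nl}$, and let $\Delta^{(n)}$ be the $a^{n+1}$ coefficient of $\Delta$. For $n\le2$ they follow from the NNLO matrix by Eq. (5). Expanding Eq. (25) to order $a^2$ gives

$$
\begin{aligned}
r_0&=R^{(0)},& r_1&=\frac{R^{(1)}}{\Delta^{(0)}-b_0},& r_2&=\frac{2R^{(2)}-r_1(\Delta^{(1)}-2b_1)}{(\Delta^{(0)}-b_0)(\Delta^{(0)}-2b_0)},\\
s_0&=\tilde\ell^{(0)},& s_1&=\frac{-\tilde\ell^{(1)}}{\Delta^{(0)}+b_0},& s_2&=\frac{2\tilde\ell^{(2)}+s_1(\Delta^{(1)}+2b_1)}{(\Delta^{(0)}+b_0)(\Delta^{(0)}+2b_0)} .
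\end{aligned}\tag{26}
$$

This fixes all $r_{ij}$ and $m_{ij}$ with $i\le2$ that are needed through N⁴LL. Those needed through N³LL are

$$
\begin{aligned}
r_{00}={}&1,\qquad r_{10}=r_{20}=0,\qquad r_{01}=\tfrac{1+h}6,\\
r_{02}={}&\tfrac{2h^2+13h-15}{72}-Y,\qquad r_{11}=\tfrac{23h-9}{36}-2Y,\\
r_{03}={}&\tfrac{13-65h+48h^2+4h^3}{864}-(1-c)(\zeta_3-\tfrac9{16})-H-\tfrac{13+4h}{12}Y,\\
r_{12}={}&-\tfrac{919}{432}-\tfrac34\zeta_2+\tfrac52\zeta_3-\tfrac c4(1-9\zeta_2+14\zeta_3)+\tfrac\kappa8c^2+h(\tfrac{533}{432}-\tfrac{\zeta_2}3)+\tfrac{23}{108}h^2\\
&+\eta\left[\tfrac{191}{216}-\tfrac{\zeta_2}3-\tfrac c4-\tfrac{59}{108}h-\tfrac{h^2}{54}\right]-\tfrac{35+4h-16\eta}6Y,\\
r_{21}={}&-\tfrac{923}{216}-\tfrac92\zeta_2+9\zeta_3-\tfrac c8(1-60\zeta_2+88\zeta_3)+\tfrac\kappa4c^2+h(\tfrac{181}{54}-\tfrac23\zeta_2)\\
&+\eta\left[\tfrac{107}{54}-\tfrac23\zeta_2-\tfrac c2-\tfrac{25}{27}h\right]-\tfrac{31-12\eta}3Y,\\
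m_{00}={}&\tfrac13,\qquad m_{01}=\tfrac{h-2\eta-1}{18},\qquad m_{10}=\tfrac{5-2h+2\eta}9,\\
m_{02}={}&\tfrac{-11+9h+4\eta+2h^2-12h\eta+8\eta^2}{216}-\tfrac Y3,\\
m_{11}={}&\tfrac{34+11h-66\eta-12h^2+32h\eta-16\eta^2}{108}+\tfrac{\zeta_2}3-\tfrac c4+\tfrac43Y,\\
m_{20}={}&\tfrac{6-29h+42\eta+8h^2-12h\eta+4\eta^2}{27}+\tfrac23\zeta_2+c .
\end{aligned}\tag{27}
$$

Four constants first appear beyond three loops: $r_{30}$ at N³LL, and $m_{30}$, $r_{31}$ and $r_{40}$ at N⁴LL.

## VI. Physical constraints on the splitting functions

We fix the remaining constants by evaluating $r$ and $s$ on special lines in the $(\epsilon,\omega)$ plane.

**The constant $r_{30}$.** By (C), the residue of the $a^n$ term of $F$ at $\omega=2n\epsilon$ describes emission from two Wilson lines. Non-abelian exponentiation [18] makes a one-particle spectrum a sum of webs. For $n\le3$ it is proportional to the quadratic Casimir of the lines. For $n=4$ and lines in a representation $\mathcal R$, there are also terms $d_{\mathcal R}^{abcd}d_A^{abcd}/N_{\mathcal R}$ and $n_fd_{\mathcal R}^{abcd}d_F^{abcd}/N_{\mathcal R}$, with coefficients independent of $\mathcal R$.

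These quartic Casimirs first occur at four loops, so their part of $F$ has the form $a^4N/(\epsilon\Pi_4)$ with $N$ regular. The value $N(0,0)$ is proportional to their part of the $\omega^{-4}$ coefficient of $P^{(3)}$. It vanishes for the gluon source, because $P_{g\Sigma}$ and $P_{gg}$ at N³LL do not involve $r_{30}$ and, by section V, contain no quartic Casimirs. Both quartic coefficients in the residue are thus $O(\epsilon^{-3})$ for any $\mathcal R$, whereas the DL residue is of order $\epsilon^{-7}$.

It follows that, for $n=1,\dots,4$, these residues cancel in $\varphi=(1,-c)Fe_+$ up to terms of relative order $\epsilon^4$. By section IV,

$$
\varphi=X(\mathcal D,\epsilon,\omega)B+O_4,\qquad X(0,\epsilon,\omega)=r-c+O_4,
$$

where $X$ is a polynomial of degree at most three. On the residues in question, $\mathcal D$ acts as $-n\epsilon=-\omega/2$. Each homogeneous part of $X(-\omega/2,\epsilon,\omega)$ therefore vanishes on four lines and must be zero. Setting $\omega=0$ gives

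$$
r_{10}=r_{20}=r_{30}=0 .\tag{28}
$$

The first two values agree with Eq. (27). The third completes the N³LL matrix.

**The constant $m_{30}$.** The residue at $\omega=4\epsilon$ involves the double-soft and one-loop soft currents [19]. Independent emission gives scaleless integrals, and the one-loop tripole term vanishes for outgoing partons. What remains is a sum over colour dipoles. Lorentz and rescaling invariance give each dipole the same kinematic dependence for an observed quark as for an observed gluon. With any number of hard loops, each row of the residue is thus proportional to a single vector $(J_\Sigma,J_g)$.

To compute this vector, set both light-cone components of the observed parton to one and call those of the unobserved parton $y$ and $z$. Define

$$
q=(1+y)(1+z),\quad M=y+z-2\sqrt{yz}\cos\theta,\quad [X]=\int_0^\infty\! dy\,dz\,(yz)^{-\epsilon}\langle X\rangle_\theta ,
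$$

where the average is over directions in $2-2\epsilon$ transverse dimensions. With $\mathcal G=\Gamma^2(1-\epsilon)\Gamma^2(1+\epsilon)$, the currents of Ref. [19] give, up to a common factor,

$$
\begin{aligned}
J_\Sigma&=8f(K_1-K_2),\\
J_g&=8(1-\epsilon)K_2-16K_1+4K_3-\frac{8\mathcal G}{\epsilon^2}\frac{\cos(\pi\epsilon)\,\Gamma^2(1-\epsilon)}{\Gamma(1-2\epsilon)},
\end{aligned}\tag{29}
$$

where

$$
K_1=\left[\frac1{qM}\right],\quad K_2=\left[\frac{(y-z)^2}{q^2M^2}\right],\quad K_3=\left[\frac1{yz}\left(2-\frac{y+z}q\right)\left(\frac{y+z}M-1\right)\right].
$$

After partial fractioning and dropping scaleless integrals,

$$
K_2=-2\left[\frac1{qM^2}\right],\qquad K_3=-4K_1+2\left[\frac1{z(1+y)M}\right]+2\left[\frac1{yq}\right].
$$

The Mellin transform of $\langle M^{-p}\rangle_\theta$ is a one-loop propagator integral in the transverse space. Inverting it and applying Barnes' first lemma gives

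$$
\left[\frac1{qM^p}\right]=\frac{\Gamma(1-\epsilon)\Gamma(1-\epsilon-p)\Gamma^2(p+\epsilon)\Gamma(p+2\epsilon)}{\Gamma(2p+2\epsilon)} .
$$

The other two integrals factorize into the same propagator integral and beta functions. We find

$$
\begin{gathered}
K_1=-\frac{\mathcal G}{\epsilon(1+2\epsilon)},\qquad K_2=-\frac{\mathcal G}{\epsilon(3+2\epsilon)},\\
K_3=-4K_1+\frac{2\mathcal G}{\epsilon^2}\left(\frac{\Gamma(1-\epsilon)\Gamma(1+2\epsilon)}{\Gamma(1+\epsilon)}-1\right).
\end{gathered}
$$

The pole at $\omega=4\epsilon$ drops out of $Fe_-$ if $1/s-r=J_g/J_\Sigma$ on this line, that is, if

$$
2\epsilon f\left(\frac1s-r\right)_{\omega=4\epsilon}=3-3\epsilon-(3+18\zeta_2)\epsilon^2-(2+48\zeta_2)\epsilon^3+O(\epsilon^4).\tag{30}
$$

The constants in Eq. (27) satisfy this identity through $\epsilon^2$. All dependence on $c$ and $f$ cancels on the left-hand side, as it must.

We now carry out the step $k=4$ of section IV, except that we choose $m_{30}$ to satisfy Eq. (30) at order $\epsilon^3$. As before, matching and Eq. (13) give $\Theta\,(c,1)^T=0$. At weight four, $\psi_-$ now lacks the poles at both $\omega=2\epsilon$ and $\omega=4\epsilon$. The bound $\omega^{1-n}$ improves to $\omega^{2-n}$, so that $\Theta\,(1,0)^T=0$ for $n\ge4$.

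For $n\le3$, everything has been matched except a possible term $a^3/\omega$ in $\lambda_-$. At order $a^3$, however, Casimir scaling removes the last pole, $\omega=6\epsilon$, from $(1,-c)\psi_-$. Equation (14) then excludes this term. Hence $P=P^*$ through N⁴LL, with $m_{30}$ given by Eq. (30). This completes $P_{\Sigma\Sigma}$, $P_{g\Sigma}$ and $P_{gg}$.

**The constants $r_{31}$ and $r_{40}$.** Consider the colour correlator

$$
G_\alpha(\omega)=-\Big\langle\sum_{i\ne j}\mathbf T_i\cdot\mathbf T_j\;k_\omega(\theta_{ij})\Big\rangle_\alpha ,
$$

obtained by integrating the BFKL detector of Ref. [7] over its direction. The kernel is normalized so that $k_\omega\to\theta^{-\omega}$ at small angles, and $k_0=1$. A region with $l$ collinear loops produces a pole at $\omega=-2l\epsilon$. We assume the following.

**(D)** $G_\alpha(-\omega)$ is of soft type and renormalizes multiplicatively, with a finite anomalous dimension, up to terms $O_5$.

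Multiplicative renormalization is established through two loops [7,8], and Ref. [9] finds that operators with more colour charges do not alter the N⁴LL multiplicity. We have no proof of (D) at all orders.

The correlator reduces to $F\rho$, for a known vector $\rho$, on two lines. At $\omega=0$, colour conservation gives $\rho=(c,1)^T$ [7]. At $\omega=-2\epsilon$, the residue comes from a single tree-level collinear splitting, whose phase space at fixed angle carries the factor $[xz(1-z)]^{-2\epsilon}$. The residue is therefore proportional to the bare coupling times $F\rho$, with

$$
\rho\propto\begin{pmatrix}cL_q\\ L_g-hL_f\end{pmatrix},\qquad L_i=\int_0^1dz\,(z\bar z)^{-2\epsilon}p_i(z),\qquad \bar z=1-z,\tag{31}
$$

$$
p_q=\frac{2\bar z}z+(1-\epsilon)z,\qquad p_g=\frac{\bar z}z+\frac z{\bar z}+z\bar z,\qquad p_f=\frac12-\frac{z\bar z}{1-\epsilon}.
$$

We used $-2\mathbf T_i\cdot\mathbf T_j=C_A$, $C_A$ and $2C_F-C_A$ for the $qg$, $gg$ and $q\bar q$ pairs. The same integrals appear in the one-loop counterterm of Ref. [8].

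We show that $\rho$ is parallel to $e_+$ on both lines. Since $L_g\sim-1/\epsilon$, the one-loop numerator of $G_g$ in Eq. (7) is nonzero at the origin. The leading poles exponentiate, so the same holds at every order. Thus $G_g$ can take the place of $B$ in Eq. (15), with $\omega\to-\omega$, and (D) gives $G_\Sigma=XG_g+O_5$ with a polynomial $X$. In the same way, $(Fe_+)_\Sigma=\tilde X(Fe_+)_g+O_5$.

On either line, it follows that $(F\rho)_\Sigma=X(F\rho)_g+O_5$, after shifting $\mathcal D\to\mathcal D-\epsilon$ in $X$ for the residue. Normalize $\rho=e_++\beta(\epsilon)e_-$. Since $Fe_-=(1,0)^T+O_1$, we obtain

$$
(X-\tilde X)(F\rho)_g=\beta\,(1+O_1)+O_5 .
$$

At its lowest weight, the right-hand side is independent of $a$. The weight-zero part of $(F\rho)_g$ is that of $B$ and contains every power of $a$. A lowest-weight part of $X-\tilde X$ of degree at most four would thus vanish at $\mathcal D=-n\epsilon$ for all $n\ge1$, and hence identically. So $\beta=O(\epsilon^5)$. Evaluating Eq. (31), we have, up to $O(\epsilon^5)$,

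$$
r(\epsilon,0)=c,\qquad \frac{c}{r(\epsilon,-2\epsilon)}=1+\frac{\epsilon\,(2-5\epsilon+4\epsilon^2)}{(3-4\epsilon)(2-5\epsilon+\epsilon^2)}\left(1+\frac h{1-\epsilon}\right).\tag{32}
$$

The three-loop results test this identity. Equations (27) and (28) give

$$
\frac c{r(\epsilon,-2\epsilon)}=1+\frac{1+h}3\epsilon+\frac{4+7h}9\epsilon^2+\frac{59+101h}{54}\epsilon^3+\dots,
$$

where all zeta values and all terms nonlinear in $h$ have cancelled. This agrees with Eq. (32). At order $\epsilon^4$, Eq. (32) yields the last two constants:

$$
r_{40}=0,\qquad r_{31}=2r_{22}-4r_{13}+8r_{04}+\frac{621+783h-408h^2+68h^3-4h^4}{648}.\tag{33}
$$

**The resummed matrix.** Our result is Eq. (4), with $\lambda_-$ taken at two loops, $\lambda_+$ from Eq. (23), and $R,\ell$ from Eq. (25). The constants are given by Eqs. (26)–(28), (30) and (33). Each element is a polynomial in $\omega$, $\gamma$, $1/w$ and $\omega\ln(1+2\gamma/\omega)$, and so has a finite limit as $\omega\to0$.

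Expanded to four loops, the result reproduces Eqs. (3.17)–(3.20) of Ref. [3], including the N³LL terms of the first column. For the second column, it predicts the following coefficients of $a^4/\omega^4$, or equivalently of $-a^4\ln^3x/(6x)$:

$$
\begin{aligned}
P^{(3)}_{gg}\big|_{\omega^{-4}}={}&\tfrac{1405}8-\tfrac{99}2\zeta_2-33\zeta_3+(\tfrac{1381}{36}-5\zeta_2)f+\tfrac{19}6f^2+\tfrac1{27}f^3\\
&-(\tfrac{26159}{324}-\tfrac{94}9\zeta_2)cf+\tfrac{20+4\zeta_2}9c^2f-\tfrac{637}{81}cf^2+\tfrac{266}{81}c^2f^2-\tfrac2{27}cf^3,\\
\tfrac1cP^{(3)}_{\Sigma g}\big|_{\omega^{-4}}={}&\tfrac{66971}{648}-\tfrac{97}3\zeta_2+\tfrac{62}3\zeta_3+(\tfrac{655}{24}+\tfrac76\zeta_2-\tfrac{187}3\zeta_3)c+\tfrac{13}{12}\kappa c^2\\
&+(\tfrac{10921}{648}-\tfrac53\zeta_2)f-(\tfrac{1597}{81}-\tfrac{16}9\zeta_2)cf+\tfrac{1+8\zeta_2}{18}c^2f+\tfrac{73}{162}f^2-\tfrac{44}{81}cf^2 .
\end{aligned}\tag{34}
$$

After restoring the factor $C_A^4$, no negative powers of $C_A$ remain, although they occur in the individual contributions. For $c=0$, the first expression agrees with Eq. (6.5) of Ref. [4].

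At $\omega=0$, for QCD with $n_f=5$, the $\alpha_s^2$ coefficients of $P_{\Sigma\Sigma}$ and $P_{g\Sigma}$ are $0.5880$ and $1.8089$, as in Eq. (3.8) of Ref. [4]. Those of $P_{\Sigma g}$ and $P_{gg}$ are $0.0073$ and $-0.1995$.

Finally, we return to Ref. [2]. The element $P_{-+}$, assumed there to be free of poles, is proportional to $\Delta(R-r_0)$ at leading weight. The assumption thus holds at SL accuracy, where it was used, but a pole proportional to $r_{11}a^2/\omega$ appears at NNLL. By contrast, the supersymmetry-like relation found there survives. Since $R=c$ at $\omega=0$, Eq. (5) gives

$$
\left[cP_{\Sigma\Sigma}+P_{\Sigma g}-c^2P_{g\Sigma}-cP_{gg}\right]_{\omega=0}=0\tag{35}
$$

through N³LL and, given (D), through N⁴LL.

## VII. Conclusions

We have reduced the SGLs of the $\overline{\rm MS}$ timelike splitting functions to five regular series and determined these series through N⁴LL accuracy. This is the accuracy at which every pole of the NNLO matrix is resummed.

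The complete N³LL matrix and three elements at N⁴LL follow from the known form of the unfactorized cross sections, reciprocity and soft factorization. The N⁴LL term of $P_{\Sigma g}$ also relies on assumption (D), whose lower-order consequences agree with the three-loop results. A four-loop timelike calculation would test Eq. (34) and the values of $m_{30}$ and $r_{31}$ directly. For cross sections of the same accuracy, the coefficient functions must still be resummed beyond NNLL.
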